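\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem*{theorem*}{Theorem}

\DeclareMathOperator{\Unif}{Unif}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\OPTconv}{\operatorname{OPT}_{\mathrm{conv}}}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\one}{\mathbf 1}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\diff}{\,\mathrm{d}}

\title{No Curse of Dimensionality:\\The Log-Concave Price of Explainable Information Design}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sender who commits to a signaling scheme may find that every optimal scheme
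randomizes or pools unrelated states. Explainable information design asks how
much value survives when the sender must instead split the state space into at
most $K$ convex cells and announce the cell containing the state. In the linear
model with a $d$-dimensional state, \citet{CLTT} showed that the worst-case
surviving fraction, the \emph{price of explainability}, is $1/(d+1)$. For $d=1$
and a uniform prior, \citet{BCC} determined the price exactly, and asked what
happens for other priors and in higher dimensions.

We prove that for every log-concave prior the price of explainability is at
least a universal constant, independent of the dimension, the utility, and the
number of signals. We also locate the exact point at which this fails in
Borell's hierarchy of convex measures. For densities $V^{-(d+\alpha)}$ with $V$
convex, a dimension-free guarantee holds if and only if $\alpha>1$. At
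$\alpha=1$, the price already drops to $1/(d+1)$ or less.
\end{abstract}

\section{Introduction}

In Bayesian persuasion \citep{KG}, a sender commits to a rule for generating a
signal from an unknown state, and a receiver acts on the belief that the signal
induces. Many states of interest have a large number of coordinates, such as the
scores of a student or the attributes of a product. The rule is then a
classifier. If it has to be published or audited, one would like it to be
deterministic, and to give a label to every state lying between two states that
have this label. Optimal rules can violate this requirement even on the line
\citep{ABSY}.

\citet{CLTT} introduced \emph{explainable information design} to measure the
cost of such requirements. They compare the best partition of the state space
into $K$ convex cells with the best unrestricted scheme with $K$ signals, and
call the worst-case ratio of the two values the \emph{price of explainability}.
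Over absolutely continuous priors on $[0,1]^d$, they showed that the price is
exactly $1/(d+1)$ for $K\ge d+1$. For partitions into axis-aligned boxes, they
showed that it is exponentially small in $d$ even under the uniform prior. Both
results suggest that explainability is expensive in high dimension.

On the line, a well-behaved prior helps. Building on \citet{CLTT}, \citet{BCC}
proved that the price under the uniform prior is $1/2$ for $K=2$ and $2/3$ for
every $K\ge3$. They proposed two directions: to find the properties of the prior
that improve on the worst case, and to treat higher-dimensional states. To our
knowledge, no guarantee of larger order than $1/d$ that is valid for all $K$ was
known, even for the uniform prior on the cube.

We show that the dependence on the dimension disappears for every log-concave
prior, and we determine how heavy the tails of the prior must be for it to
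return.

\subsection{Setting}\label{sec:setting}

A \emph{prior} is an absolutely continuous probability measure $\mu$ on $\R^d$
with a finite first moment. In particular, hyperplanes are $\mu$-null. A
\emph{signaling scheme} with at most $K$ signals is a family of measurable
functions $q_1,\ldots,q_n:\R^d\to[0,1]$ with $n\le K$ and $\sum_iq_i=1$, where
$q_i(\theta)$ is the probability of signal $i$ in state $\theta$. Omitting
signals that are never sent, we write
\[
  p_i:=\int q_i\diff\mu>0,
  \qquad
  x_i:=\frac1{p_i}\int\theta\,q_i(\theta)\diff\mu(\theta)
\]
for the probability and the posterior mean of signal $i$. We work in the
\emph{linear} model: the sender has a utility $u:\R^d\to[0,1]$, and the value of
the scheme is $\sum_ip_iu(x_i)$. No regularity of $u$ is assumed. Let
$\OPT^u(K)$ be the supremum of this value over schemes with at most $K$ signals.

A \emph{convex partition} is a finite family of closed convex sets, called
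cells, that cover $\R^d$ and have pairwise disjoint interiors. (If the states
lie in a convex set such as the cube, intersect every cell with it.) The
associated scheme announces the cell containing the state. A cell $C$ of
positive mass induces its \emph{barycenter} $\mu(C)^{-1}\int_C\theta\diff\mu$ as
posterior mean. Let $\OPTconv^u(K)$ be the supremum value of convex partitions
with at most $K$ cells. The price of explainability of $\mu$ is
\[
  c_K(\mu):=\inf_{u}\frac{\OPTconv^u(K)}{\OPT^u(K)},
\]
where $u$ ranges over utilities with $\OPT^u(K)>0$.

Our partitions have a particularly simple form. Given distinct affine functions
$L_1,\ldots,L_k$, the sets $\{L_a=\max_bL_b\}$ form a \emph{power diagram}. A
\emph{cut power diagram} is obtained by splitting each of these sets along at
most one hyperplane. The sender reports which of $k$ affine scores is the
highest, together with the outcome of one threshold test.

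For $\alpha>0$, let $\B^d_\alpha$ be the class of priors on $\R^d$ with a
density of the form
\[
  V^{-(d+\alpha)},\qquad V:\R^d\to(0,\infty]\text{ convex}.
\]
These are the $(-1/\alpha)$-concave priors in the hierarchy of \citet{Borell}.
The class grows as $\alpha$ decreases, because $V^t$ is convex for $t\ge1$. The
multivariate Student distribution with $\alpha>1$ degrees of freedom belongs to
$\B^d_\alpha$. A prior is \emph{log-concave} if its density is $e^{-g}$ with $g$
convex. Taking $V=e^{g/(d+\alpha)}$ shows that it belongs to $\B^d_\alpha$ for
every $\alpha$. Examples include Gaussians, uniform distributions on convex
bodies, and products of exponential or logistic distributions.

\subsection{Original contributions}\label{sec:contributions}

\paragraph{Overview of the results.}
We prove the following.
\begin{itemize}
\item For every log-concave prior in every dimension, every $K\ge2$, and every
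utility,
\[
  \OPTconv^u(K)\ge\frac1{3200}\OPT^u(K).
\]
A dimension-free guarantee also holds on $\B^d_\alpha$ for every $\alpha>1$, and
for densities within a bounded factor of a log-concave function. The guarantee
holds signal by signal: a lottery over cut power diagrams induces \emph{each}
posterior mean of a given scheme, exactly, with a constant fraction of its
original probability.

\item The condition $\alpha>1$ is sharp. For $K\ge d+1$, no guarantee better
than $1/(d+1)$ holds on $\B^d_1$. The same is true of priors with independent
and identically distributed coordinates, so independence is no substitute for
concavity.
\end{itemize}

\begin{theorem*}[Informal version of Theorem~\ref{thm:main}]
The price of explainability on $\B^d_\alpha$ is bounded away from zero,
uniformly in $d$ and $K$, if and only if $\alpha>1$. In particular, it is
bounded away from zero on the class of all log-concave priors.
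\end{theorem*}

Under the uniform prior on the cube, convex cells therefore lose a constant
factor, whereas boxes lose an exponential one. We have not optimized the
constant, and it improves numerically on $1/(d+1)$ only when $d$ is large.

\paragraph{Techniques and challenges.}
Since $u$ is arbitrary, a cell is useful only if its barycenter is exactly a
prescribed point. Duality attaches an affine score to each signal of an optimal
scheme, and a signal is sent only where its score is the highest. The obstacle
is that many signals may have the \emph{same} score and share one convex region.
\citet{CLTT} reduce to regions shared by at most $d+1$ signals and keep the best
signal in each. To do better, one has to fit many cells into the same region,
with $d$ equations to satisfy for each cell.

We first break the large ties. We impose a cap $q_i\le s_i$ on each signal and
charge an arbitrarily small price for the caps. At an optimum, signals with the
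same score have total cap at most one. Moreover, a signal is sent only where the
signals with a higher score have total cap less than one. We then sample signals
with probabilities proportional to their caps and form the power diagram of the
sampled scores. The cell of a sampled signal contains, on average, most of the
states in which that signal was sent.

This alone does not suffice, because the few states that are lost may be needed
to reach the posterior mean $x_i$. What suffices is that the cell carries enough
mass in \emph{every} half-space through $x_i$. One more hyperplane then moves
the barycenter to $x_i$. For a half-space fixed in advance, the required mass is
supplied by a weighted form of Gr\"unbaum's inequality. However, the worst
half-space depends on the sample, and a union bound over half-spaces would bring
back the dimension.

We exchange the quantifiers by using two samples. The first appears only in the
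analysis. Averaging its cell gives a deterministic measure with enough mass in
every half-space through $x_i$. The second sample is sparser, and its cell
removes only a small \emph{total} mass from this measure, so it cannot deplete
any half-space. The optimality of the capped scheme bounds the total mass
removed, summed over all signals.

\subsection{Related work}\label{sec:related}

\paragraph{Linear information design.}
On the line, optimal schemes are described by \citet{KMS} and \citet{ABSY}, and
partitional schemes are studied by \citet{DM} and \citet{KLZ}. Our scores are a
capped version of the dual prices of \citet{DM} and \citet{DK}. In higher
dimension, power diagrams and their recursive refinements describe extreme or
undominated distributions of posterior means \citep{KMSW,BGMN,Whitmeyer}. These
works concern the structure of such distributions, while we need to approximate
those that no convex partition induces.

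\paragraph{Relation to \citet{CLTT} and \citet{BCC}.}
The model is that of \citet{CLTT}, who also use the step of inducing one chosen
posterior mean inside a convex region. From \citet{BCC} we take the goal of
dominating a fraction of the vector $(p_i)$ coordinatewise by a random
partition. Their construction is an induction along the order of the real line
and yields exact constants. Ours uses no order and does not recover those
constants. The upper bound $1/(d+1)$ for unrestricted priors is due to
\citet{CLTT}. Section~\ref{sec:heavy} shows that it persists in two much smaller
classes.

\paragraph{Convex geometry and random sampling.}
\citet{Grunbaum} proved that a half-space through the centroid of a convex body
contains at least a $1/e$ fraction of its volume. \citet{CN} used extensions of
this inequality to obtain dimension-free results in voting. For $\B^d_\alpha$
with $\alpha>1$ the constant is $(1-1/\alpha)^\alpha$ \citep{Bobkov,BOS,FLLMT},
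and we follow \citet{FLLMT} in deriving it from Jensen's inequality. The two
notions of centrality behind our argument are the half-space depth of
\citet{Tukey} and the zonoid depth of \citet{KM}. Sampling at a reduced rate to
limit conflicts is familiar from levels in arrangements \citep{CS} and from
contention resolution \citep{CVZ}.

\section{The heavy-tailed case}\label{sec:heavy}

We begin with the negative result, which shows what a prior has to rule out.
Suppose that each coordinate of the state draws almost all of its expectation
from a region of its own. A scheme can devote one signal to each region and add
a little noise. A cell reproducing one of the resulting posterior means must
then reach into all the regions, and two convex cells with disjoint interiors
cannot both do so. Throughout this section, $\theta_0:=1$.

\begin{lemma}\label{lem:separated}
Let $\mu$ be a prior on $\R_+^d$ and let $\eta\in(0,1)$. Suppose that a
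measurable partition $E_0,\ldots,E_d$ of its support satisfies
\begin{equation}\label{eq:separated}
  \int_{E_j^c}\theta_j\diff\mu\le\eta\int\theta_j\diff\mu
  \qquad(j=0,\ldots,d).
\end{equation}
Then, for every $K\ge d+1$,
\[
  c_K(\mu)\le\frac{1+d\eta}{d+1}
  \left(\frac1{(1-\sqrt\eta)(1-\eta)}+d(d+1)^2\sqrt\eta\right).
\]
\end{lemma}

\begin{proof}
Rescaling the coordinates changes neither \eqref{eq:separated} nor $c_K(\mu)$,
so assume that $\int\theta_j\diff\mu=1$ for all $j$. Put $\beta:=\sqrt\eta$ and
consider the scheme
\[
  q_i:=(1-\beta)\one_{E_i}+\frac\beta{d+1}\qquad(i=0,\ldots,d).
\]
Let $x_i$ be its posterior means and set $z_{ik}:=\int\theta_kq_i\diff\mu$. Then
$z_i=z_{i0}\,(1,x_i)$, and
\begin{equation}\label{eq:z}
  z_{ik}\ge\frac\beta{d+1},\qquad
  z_{ii}\ge(1-\beta)(1-\eta),\qquad
  \sum_{k=0}^dz_{ik}\le1+d\eta .
\end{equation}
Let $u(\theta):=\sum_{k=0}^d\theta_k$ on $\{x_0,\ldots,x_d\}$ and $u:=0$
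elsewhere. Dividing by a constant makes $u$ take values in $[0,1]$ and does not
affect the ratio. The scheme has value $\sum_{i,k}z_{ik}=d+1$.

Fix a convex partition, and call a cell useful if it has positive mass and its
barycenter is some $x_i$. Since hyperplanes are null, the barycenter of a cell
lies in its interior. Hence there are at most $d+1$ useful cells. A useful cell
$C$ with barycenter $x_i$ satisfies $\int_C(1,\theta)\diff\mu=\lambda_Cz_i$ for
some $\lambda_C>0$. By \eqref{eq:z}, it contributes at most
$(1+d\eta)\lambda_C$ to the value. Also $\lambda_Cz_{ii}\le1$, so
$\lambda_C\le1/((1-\beta)(1-\eta))$.

Let $C$ and $C'$ be distinct useful cells. Some nonzero affine function
$\sum_{k=0}^da_k\theta_k$ is nonnegative on $C$ and nonpositive on $C'$. Scale
it so that $\max_k|a_k|=1$. Exchanging the two cells if necessary, we may assume
that $a_k=-1$ for some $k$. Then $\theta_k\le\sum_{j\ne k}\theta_j$ on
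$C\cap\R_+^d$, and therefore
\[
  \frac{\lambda_C\,\beta}{d+1}
  \le\int_C\theta_k\diff\mu
  \le\int_{E_k^c}\theta_k\diff\mu+\sum_{j\ne k}\int_{E_k}\theta_j\diff\mu
  \le(d+1)\eta .
\]
Thus all useful cells but at most one have $\lambda_C\le(d+1)^2\sqrt\eta$.
Adding the contributions and dividing by $d+1$ proves the lemma.
\end{proof}

\begin{theorem}[Price of explainability for $\alpha=1$]\label{thm:heavy}
Let $d\ge1$ and $K\ge d+1$. The infimum of $c_K(\mu)$ is at most $1/(d+1)$ over
each of the following classes:
\begin{enumerate}
\item[(i)] compactly supported priors in $\B^d_1$;
\item[(ii)] priors with full support on $[0,1]^d$ and independent, identically
distributed coordinates.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:separated}, it is enough to satisfy \eqref{eq:separated} with
arbitrarily small $\eta$.

\medskip\noindent\textbf{Class (i).}
Let $N$ be large, and set $\varepsilon:=N^{-d}$, $\tau_0:=\log N$, and
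$\tau_j:=N^j\varepsilon^{-(j-1)}$ for $1\le j\le d$. Let $\mu$ have density
proportional to $\theta_d^{-(d+1)}$ on the polytope
\[
  \bigl\{\theta:\ 1\le\theta_d\le e^{\tau_d},\quad
  0\le\theta_j\le\min\{\theta_d,\ \varepsilon\theta_d+e^{\tau_j}\}
  \text{ for }1\le j<d\bigr\}.
\]
Then $\mu\in\B^d_1$. Write $\tau:=\log\theta_d\in[0,\tau_d]$ and
\[
  h_j(\tau):=\min\{1,\varepsilon+e^{\tau_j-\tau}\}\quad(1\le j\le d),
  \qquad h:=h_1\cdots h_{d-1}.
\]
Note that $h_d=1$. The slice of the polytope at height $\theta_d$ is a box with
sides $\theta_dh_j(\tau)$, $j<d$. Hence the density of $\tau$ is proportional to
$e^{-\tau}h$ under $\mu$, and to $h_jh$ under the measure $\theta_j\mu$ for
$1\le j\le d$. Let $E_k$ be the set of states with $\tau\in I_k$, where
\[
  I_0:=[0,2\tau_0],\qquad
  I_k:=(2\tau_{k-1},2\tau_k]\cap[0,\tau_d]\quad(1\le k\le d).
\]

For $j=0$, the integral of $e^{-\tau}h$ is at least $1/2$, because $h=1$ on
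$[0,1]$. The part outside $I_0$ is at most $N^{-2}$.

Now let $j\ge1$. On $[0,\tau_j]$ we have $h_k=1$ for $k\ge j$ and
$h_k\ge\varepsilon$ for $k<j$. Hence
$\int h_jh\diff\tau\ge\tau_j\varepsilon^{j-1}=N^j$. If $1\le i<k$ and
$\tau\in I_k$, then $\tau-\tau_i\ge\tau_i\ge N$, so
$h_i(\tau)\le\varepsilon+e^{-N}\le2\varepsilon$. It follows that
\[
  \int_{I_k}h\diff\tau\le2\tau_k(2\varepsilon)^{k-1}=2^kN^k\qquad(1\le k\le d).
\]
The integral of $h_jh$ over $I_k$ is therefore at most $2\log N$ for $k=0$, at
most $2^dN^{j-1}$ for $1\le k<j$, and at most
$2\varepsilon\cdot2^kN^k\le2^{d+1}$ for $k>j$. Each bound is $o(N^j)$ as
$N\to\infty$, so \eqref{eq:separated} holds with $\eta\to0$.

\medskip\noindent\textbf{Class (ii).}
For small $t>0$, give each coordinate the law
$(1-t)\Unif[0,t^2]+t\Unif[0,1]$. Call a coordinate large if it exceeds $t^2$,
which has probability at most $t$. Let $E_0$ be the event that none of
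$\theta_1,\ldots,\theta_d$ is large, and $E_j$ the event that $\theta_j$ is the
first large one. Then $\mu(E_0^c)\le dt$. Outside $E_j$, either
$\theta_j\le t^2$ or another coordinate is large. By independence and
$\E[\theta_j]\ge t/2$,
\[
  \int_{E_j^c}\theta_j\diff\mu\le t^2+(d-1)t\,\E[\theta_j]\le(d+1)t\,\E[\theta_j].
\]
Thus \eqref{eq:separated} holds with $\eta=(d+1)t$.
\end{proof}

\section{The case of lighter tails}\label{sec:light}

The next theorem is the main result of the paper.

\begin{theorem}[Price of explainability for $\alpha>1$]\label{thm:light}
Let $d\ge1$ and $K\ge2$, and let $\mu$ be a prior on $\R^d$.
\begin{enumerate}
\item[(i)] If $\mu\in\B^d_2$, and in particular if $\mu$ is log-concave, then
$c_K(\mu)\ge1/3200$.
\item[(ii)] If $\mu\in\B^d_\alpha$ with $\alpha>1$, then
$c_K(\mu)\ge(1-1/\alpha)^{4\alpha+2}/800$.
\item[(iii)] If the density $f$ of $\mu$ satisfies $f_0\le f\le Bf_0$ for a
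log-concave function $f_0$, then $c_K(\mu)\ge1/(3200B^2)$.
\end{enumerate}
\end{theorem}

The proof is organized as follows. Section~\ref{sec:cells} computes the largest
mass that a convex region can place at a prescribed posterior mean.
Section~\ref{sec:balanced} isolates the one property of the prior that we use,
called $\gamma$-balance, and verifies it in the three cases.
Section~\ref{sec:caps} constructs the caps and the scores, and
Section~\ref{sec:random} analyzes the first of the two random power diagrams.
Section~\ref{sec:domination} uses the second to show that a $\gamma$-balanced
prior retains a fraction $\gamma^2/200$ of every signal. We write
$t_+:=\max\{t,0\}$ and $t_-:=(-t)_+$.

\subsection{Cells with a prescribed posterior mean}\label{sec:cells}

For a closed convex set $C$ and a point $x\in\R^d$, define
\[
  D(C,x):=\inf\Bigl\{\int_Cm_+\diff\mu:\ m\text{ affine},\ m(x)=1\Bigr\}.
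\]
Up to normalization, this is the dual form of the zonoid depth of $x$
\citep{KM}. We include a proof of the following standard fact.

\begin{lemma}[One cut suffices]\label{lem:cut}
\leavevmode
\begin{enumerate}
\item[(i)] If $0\le\psi\le\one_C$ and $\int(\theta-x)\psi\diff\mu=0$, then
$\int\psi\diff\mu\le D(C,x)$.
\item[(ii)] If $D(C,x)>0$, there is a set $H$, either a closed half-space or
$\R^d$, such that $C\cap H$ has mass $D(C,x)$ and barycenter $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), every affine $m$ with $m(x)=1$ satisfies
$\int\psi\diff\mu=\int m\psi\diff\mu\le\int_Cm_+\diff\mu$.

For (ii), let $\Psi(b):=\int_C(1+b\cdot(\theta-x))_+\diff\mu$, so that
$D(C,x)=\inf\Psi$. Suppose that $\int_C(v\cdot(\theta-x))_+\diff\mu=0$ for a
unit vector $v$. Then $v\cdot(\theta-x)<0$ almost everywhere on $C$, and
dominated convergence gives $\Psi(tv)\to0$ as $t\to\infty$, a contradiction. By
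compactness, these integrals are bounded below by some $c>0$ on the unit sphere.
Thus $\Psi(b)\ge c|b|$, and the continuous function $\Psi$ has a minimizer $b$.

Put $m(\theta):=1+b\cdot(\theta-x)$ and $H:=\{m\ge0\}$. Since $\{m=0\}$ is null,
$\Psi$ is differentiable at $b$, and
$0=\nabla\Psi(b)=\int_{C\cap H}(\theta-x)\diff\mu$. Consequently
$D(C,x)=\int_{C\cap H}m\diff\mu=\mu(C\cap H)$.
\end{proof}

\subsection{Balanced priors}\label{sec:balanced}

Different signals can have very different utilities, so we need a version of
Gr\"unbaum's inequality in which mass is weighted by an affine function.

\begin{definition}[Balance]\label{def:balanced}
Let $\gamma\in(0,1/2]$. A prior $\mu$ is \emph{$\gamma$-balanced} if, for every
closed convex set $C$, all affine functions $\ell$ and $y$ with $\ell\ge0$ on
$C$, and every measurable $\psi$ with $0\le\psi\le\one_C$,
\[
  \int y\psi\diff\mu\ge0
  \quad\Longrightarrow\quad
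  \int_{C\cap\{y\ge0\}}\ell\diff\mu\ \ge\ \gamma\int\ell\psi\diff\mu .
\]
\end{definition}

We use the following theorem of \citet{Borell}. If a finite measure $\rho$ on
$\R^d$ has density $V^{-(d+\alpha)}$ with $V:\R^d\to(0,\infty]$ convex and
$\alpha>0$, then
\[
  \rho\bigl((1-t)A_0+tA_1\bigr)^{-1/\alpha}
  \le(1-t)\rho(A_0)^{-1/\alpha}+t\rho(A_1)^{-1/\alpha}
\]
for all $t\in(0,1)$ and all convex sets $A_0,A_1$ of positive measure. Applying
it to parallel half-spaces shows that, for every affine $y$,
\begin{equation}\label{eq:tail}
  t\longmapsto\rho(y\ge t)^{-1/\alpha}\in(0,\infty]\quad\text{is convex}.
\end{equation}
The hypothesis on $\rho$ is preserved by scaling and by restriction to a convex
set.

\begin{lemma}[Gr\"unbaum's inequality]\label{lem:grunbaum}
Let $\rho$ be as above with $\alpha>1$. Let $\nu\le\rho$ be a measure, and let
$y$ be an affine, $\nu$-integrable function with $\int y\diff\nu\ge0$. Then
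\[
  \rho(y\ge0)\ge(1-1/\alpha)^\alpha\,\nu(\R^d).
\]
\end{lemma}

\begin{proof}
We may assume that $A:=\nu(\R^d)>0$ and that $y$ is not constant. The function
$G(t):=\rho(y\ge t)$ is continuous and nonincreasing, so
$\nu(G(y)\le t)\le\min\{A,t\}$ for every $t>0$. The $\nu$-average of $y$ is
nonnegative. By monotonicity, \eqref{eq:tail}, and Jensen's inequality,
\[
  G(0)^{-1/\alpha}
  \le\frac1A\int G(y)^{-1/\alpha}\diff\nu
  \le\frac1A\int_0^\infty\min\{A,z^{-\alpha}\}\diff z
  =\frac\alpha{\alpha-1}A^{-1/\alpha}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:balanced}
In cases (i), (ii), and (iii) of Theorem~\ref{thm:light}, the prior is
$\gamma$-balanced with, respectively,
\[
  \gamma=\frac14,\qquad
  \gamma=\frac12\Bigl(1-\frac1\alpha\Bigr)^{2\alpha+1},\qquad
  \gamma=\frac1{4B}.
\]
\end{lemma}

\begin{proof}
Let $C,\ell,y,\psi$ be as in Definition~\ref{def:balanced}, with
$\int y\psi\diff\mu\ge0$. We may assume that $\int\ell\psi\diff\mu>0$.

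\medskip\noindent\textbf{Case (i).}
We remove the weight $\ell$ by a projective change of variables. Let
$V^{-(d+2)}$ be the density of $\mu$ restricted to $C$, with $V=\infty$ outside
$C$. Regard affine functions of $\theta$ as linear functions of
$(1,\theta)\in\R^{d+1}$. Choose a linear map $M$ of $\R^{d+1}$ with
$|\det M|=1$ whose first coordinate is $\ell$, and define $\omega(\theta)\in\R^d$
on $\{\ell>0\}$ by
\[
  M(1,\theta)=\ell(\theta)\,(1,\omega(\theta)).
\]
This map is injective, and its Jacobian determinant has absolute value
$\ell^{-(d+1)}$. Let $\rho$ and $\nu$ be the images of the finite measures
$\ell\one_C\,\mu$ and $\ell\psi\,\mu$. Then $\nu\le\rho$, and the density of
$\rho$ at $\omega(\theta)$ is
\[
  \ell(\theta)\,V(\theta)^{-(d+2)}\,\ell(\theta)^{d+1}
  =\bigl(V(\theta)/\ell(\theta)\bigr)^{-(d+2)} .
\]
Define $\widetilde V(t,z):=tV(z/t)$ for $t>0$ and $\widetilde V(t,z):=\infty$
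for $t\le0$. This perspective function is convex, and hence so is
$\omega\mapsto\widetilde V(M^{-1}(1,\omega))$. The latter equals
$V(\theta)/\ell(\theta)$ at $\omega(\theta)$, and it is infinite off the image
of $\{\ell>0\}$. Thus $\rho$ satisfies the hypothesis of
Lemma~\ref{lem:grunbaum} with $\alpha=2$.

Since $(1,\theta)/\ell(\theta)=M^{-1}(1,\omega)$, the ratio
$\widehat y:=y/\ell$ is an affine function of $\omega$. It is $\nu$-integrable,
and $\int\widehat y\diff\nu=\int y\psi\diff\mu\ge0$. Lemma~\ref{lem:grunbaum}
gives
\[
  \int_{C\cap\{y\ge0\}}\ell\diff\mu=\rho(\widehat y\ge0)
  \ge\frac14\nu(\R^d)=\frac14\int\ell\psi\diff\mu .
\]

\medskip\noindent\textbf{Case (ii).}
Let $A$ and $x$ be the mass and the barycenter of $\psi\mu$. Then $y(x)\ge0$ and
$\int\ell\psi\diff\mu=A\ell(x)$. By Lemma~\ref{lem:cut}, some convex set
$C'\subseteq C$ has barycenter $x$ and mass at least $A$. Let $\rho$ be $\mu$
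conditioned on $C'$, and put $\kappa:=1-1/\alpha$. Lemma~\ref{lem:grunbaum},
with $\nu=\rho$, gives
\[
  \rho(y\ge0)\ge\kappa^\alpha,\qquad\rho(\ell\ge\ell(x))\ge\kappa^\alpha .
\]
Since $\rho(\ell\ge0)=1$, it follows from \eqref{eq:tail} that, for $t\in[0,1]$,
\[
  \rho(\ell\ge t\ell(x))\ge\Bigl(1+\frac t{\alpha-1}\Bigr)^{-\alpha}
  \ge1-\frac t\kappa .
\]
Hence $\rho(y\ge0,\ \ell\ge t\ell(x))\ge\kappa^\alpha-t/\kappa$. Integrating
over $0\le t\le\kappa^{\alpha+1}$ yields
$\int_{\{y\ge0\}}\ell\diff\rho\ge\kappa^{2\alpha+1}\ell(x)/2$. Multiplying by
$\mu(C')\ge A$ proves the claim.

\medskip\noindent\textbf{Case (iii).}
Apply case (i) to the prior proportional to $f_0$ and the function
$\psi f/(Bf_0)\le\one_C$, defined as zero where $f_0=0$. This gives
\[
  \int_{C\cap\{y\ge0\}}\ell f\diff\theta
  \ge\int_{C\cap\{y\ge0\}}\ell f_0\diff\theta
  \ge\frac1{4B}\int\ell\psi f\diff\theta.\qedhere
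\]
\end{proof}

\subsection{Capped schemes and their scores}\label{sec:caps}

Fix a scheme $(q_i)_{i\le n}$ with probabilities $p_i$ and posterior means
$x_i$, weights $u_1,\ldots,u_n\ge0$, and a number $\eta>0$. We replace the
scheme by functions $r_i$ that have the same posterior means and lose almost no
value. Their sum may be less than one. For a vector of caps $s\in[0,1]^n$, let
\[
  Q(s):=\Bigl\{t\in\R^n:\ 0\le t_i\le s_i\text{ for all }i,\quad
  \sum_it_i\le1\Bigr\}.
\]

\begin{lemma}[Caps and scores]\label{lem:caps}
There are caps $s\in[0,1]^n$, a measurable map $r:\R^d\to Q(s)$, and affine
functions $\ell_i$ with $\ell_i(x_i)=u_i$, such that the following hold.
\begin{enumerate}
\item[(a)] $\int(\theta-x_i)r_i\diff\mu=0$ for every $i$, and
\[
  U:=\sum_iu_i\int r_i\diff\mu=\sum_i\int\ell_ir_i\diff\mu
  \ \ge\ \sum_iu_ip_i-\eta n .
\]
\item[(b)] For almost every $\theta$, the vector $r(\theta)$ maximizes
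$\sum_it_i\ell_i(\theta)$ over $t\in Q(s)$.
\item[(c)] If the functions $\ell_i$, $i\in G$, are all identical, then
$\sum_{i\in G}s_i\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal X$ be the set of pairs $(r,s)\in L^\infty(\mu)^n\times[0,1]^n$
with $r(\theta)\in Q(s)$ almost everywhere. It is convex and weak$^*$ compact.
The linear maps
\[
  J(r,s):=\sum_iu_i\int r_i\diff\mu-\eta\sum_is_i,
  \qquad
  Z(r,s):=\Bigl(\int(\theta-x_i)r_i\diff\mu\Bigr)_{i\le n}
\]
are weak$^*$ continuous, because $\mu$ has a finite first moment. Hence
\[
  \Phi(z):=\max\{J(r,s):\ (r,s)\in\mathcal X,\ Z(r,s)=z\}
\]
is a well-defined concave function on $Z(\mathcal X)\subseteq\R^{nd}$.

We claim that $0$ is an interior point of $Z(\mathcal X)$. This set contains the
product of the convex sets
$Z_i:=\{\int(\theta-x_i)\psi\diff\mu:0\le\psi\le1/n\}$. Since $x_i$ is the
barycenter of $q_i\mu$ and hyperplanes are null, the set
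$\{v\cdot(\theta-x_i)>0\}$ has positive mass for every $v\ne0$. Thus $Z_i$ is
contained in no half-space $\{z:v\cdot z\le0\}$, so it contains $0$ in its
interior. This proves the claim.

Let $(r,s)$ attain $\Phi(0)$, and let $(-b_1,\ldots,-b_n)$ be a supergradient of
$\Phi$ at $0$. Put $\ell_i(\theta):=u_i+b_i\cdot(\theta-x_i)$. Then $(r,s)$
maximizes
\begin{equation}\label{eq:lagrangian}
  J(r,s)+b\cdot Z(r,s)=\sum_i\int\ell_ir_i\diff\mu-\eta\sum_is_i
\end{equation}
over all of $\mathcal X$, with no constraint on posterior means.

Part (a) follows from $Z(r,s)=0$ and from comparison with the original scheme,
equipped with caps equal to one. For (b), at each $\theta$ select the first
maximizing vertex of $Q(s)$ in a fixed list of its vertices. This selection is
measurable, and it would increase \eqref{eq:lagrangian} if (b) failed.

For (c), suppose that $\sigma:=\sum_{i\in G}s_i>1$. For $i\in G$, replace $s_i$
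by $s_i/\sigma$ and $r_i$ by $(s_i/\sigma)\sum_{j\in G}r_j$. The sum
$\sum_{i\in G}r_i\le1$ is unchanged, so the new pair lies in $\mathcal X$. Since
the scores in $G$ coincide, the first term of \eqref{eq:lagrangian} is
unchanged. The penalty decreases by $\eta(\sigma-1)>0$, a contradiction.
\end{proof}

\subsection{Random power diagrams}\label{sec:random}

From now on, $\mu$ is $\gamma$-balanced and $(r,s,\ell)$ is given by
Lemma~\ref{lem:caps}. Discard the signals with $s_i=0$, which also have $r_i=0$.
Group the others into \emph{classes}, two signals being in the same class when
their scores are identical. For a class $a$, let $L_a$ be the common score, and
set
\[
  \sigma_a:=\sum_{i\in a}s_i\in(0,1],
  \qquad
  R_a(\theta):=\sum_{b:\,L_b(\theta)>L_a(\theta)}\sigma_b .
\]
We call $R_a(\theta)$ the \emph{rank} of $a$ at $\theta$. For $i\in a$ and
almost every $\theta$,
\begin{equation}\label{eq:rank}
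  r_i(\theta)>0\quad\Longrightarrow\quad L_a(\theta)\ge0\ \text{ and }\ R_a(\theta)<1 .
\end{equation}
Indeed, by Lemma~\ref{lem:caps}(b), a signal with a negative score receives no
weight. If $r_i(\theta)>0$, then every $j$ with a higher score has
$r_j(\theta)=s_j$, since otherwise weight could be moved from $i$ to $j$. Hence
$R_a(\theta)\le1-r_i(\theta)$. We also define
\[
  v_i:=\frac{u_i}{s_i}\int r_i\diff\mu,
  \qquad\text{so that}\qquad
  \sum_is_iv_i=U .
\]

For a set $T$ of classes, let
\[
  P_a(T):=\{\theta:\ L_a(\theta)\ge L_b(\theta)\text{ for every }b\in T\}.
\]
This is a closed convex set. It depends only on $T\setminus\{a\}$, and it
shrinks as $T$ grows. When $T\ne\emptyset$, the sets $P_a(T)$, $a\in T$, form a
power diagram.

Our first sample $T$ contains each class $b$ independently with probability
$\sigma_b/3$. The averaged cell of class $a$ is the function
\begin{equation}\label{eq:pi}
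  \pi_a(\theta):=\Pr[\theta\in P_a(T)]
  =\prod_{b:\,L_b(\theta)>L_a(\theta)}\Bigl(1-\frac{\sigma_b}3\Bigr),
  \qquad
  1-\frac{R_a}3\le\pi_a\le e^{-R_a/3}.
\end{equation}
The next lemma shows that the deterministic measure $(L_a)_+\pi_a\,\mu$ has
large mass in every half-space through $x_i$. It is the only place where balance
is used. We need the inequality of \citet{Harris}: if the elements of a finite
set are sampled independently, two nonincreasing functions of the sample have
nonnegative covariance.

\begin{lemma}[Depth in the averaged cell]\label{lem:depth}
Let $i\in a$, and let $y$ be affine with $y(x_i)=0$. Then
\[
  \int_{\{y\ge0\}}(L_a)_+\,\pi_a\diff\mu\ \ge\ \frac{4\gamma}9\,v_i .
\]
\end{lemma}

\begin{proof}
Assume that $v_i>0$, and let $\nu:=(r_i/s_i)\mu\le\mu$. This measure has
barycenter $x_i$, so $\int L_a\diff\nu=v_i$ and $\int y\diff\nu=0$. By
\eqref{eq:rank} and \eqref{eq:pi},
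\[
  L_a\ge0\quad\text{and}\quad\pi_a\ge\frac23\qquad\nu\text{-almost everywhere}.
\]
If $y$ is identically zero, the integral in the statement is at least $2v_i/3$,
and we are done. Otherwise $Y:=\int y_+\diff\nu=\int y_-\diff\nu$ is positive.

Consider the random convex set $C:=P_a(T)\cap\{L_a\ge0\}$ and the random
variables
\[
  \xi:=\frac1{v_i}\int_CL_a\diff\nu,
  \qquad
  \zeta:=\frac1Y\int_Cy_+\diff\nu .
\]
Both take values in $[0,1]$, have expectation at least $2/3$, and are
nonincreasing in $T$. Harris's inequality gives $\E[\xi\zeta]\ge4/9$.

Fix $T$. Restricting $\nu$ to $C$ may make the integral of $y$ negative, and we
compensate by scaling down the negative side. Let
\[
  \psi:=\frac{r_i}{s_i}\,\one_C\,\bigl(\one_{\{y\ge0\}}+\zeta\,\one_{\{y<0\}}\bigr).
\]
Then $0\le\psi\le\one_C$, and
\[
  \int y\psi\diff\mu=\zeta Y-\zeta\int_Cy_-\diff\nu\ge0,
  \qquad
  \int L_a\psi\diff\mu\ge\zeta\int_CL_a\diff\nu=\xi\zeta v_i .
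\]
Since $\mu$ is $\gamma$-balanced,
\[
  \int_{P_a(T)\cap\{y\ge0\}}(L_a)_+\diff\mu
  =\int_{C\cap\{y\ge0\}}L_a\diff\mu\ \ge\ \gamma\,\xi\zeta\,v_i .
\]
Taking the expectation over $T$ completes the proof.
\end{proof}

A second sample will remove a state $\theta$ from the cell of $a$ with
probability at most a multiple of $R_a(\theta)$. The following estimate bounds
the resulting loss over all classes at once.

\begin{lemma}[Total rank]\label{lem:rank}
We have
\[
  \sum_a\sigma_a\int(L_a)_+\,\pi_aR_a\diff\mu\le9U .
\]
\end{lemma}

\begin{proof}
For almost every $\theta$, the numbers $L_a(\theta)$ are distinct and
Lemma~\ref{lem:caps}(b) applies. Fix such a state, omit it from the notation,
and number the classes $1,2,\ldots$ in order of decreasing score. Then
$R_a=\sum_{b<a}\sigma_b$ and $\pi_a=\prod_{b<a}(1-\sigma_b/3)$. Thus $\pi_a$ is
the probability that $T$ contains no class before $a$, and $\sigma_a\pi_a/3$ is
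the probability that $a$ is the first class in $T$. It follows that
$\sum_{a\ge b}\sigma_a\pi_a\le3\pi_b$ for every $b$. Using this twice,
\[
  \sum_a\sigma_a\pi_aR_a
  =\sum_b\sigma_b\sum_{a>b}\sigma_a\pi_a
  \le3\sum_b\sigma_b\pi_b\le9 .
\]
Moreover, $\pi_aR_a\le R_ae^{-R_a/3}\le3/e<9$. Therefore the vector with
coordinates
\[
  t_i:=\frac19\,s_i\,\pi_aR_a\,\one_{\{L_a>0\}}\qquad(i\in a)
\]
belongs to $Q(s)$. By Lemma~\ref{lem:caps}(b),
\[
  \frac19\sum_a\sigma_a(L_a)_+\,\pi_aR_a=\sum_it_i\ell_i\le\sum_ir_i\ell_i .
\]
Integrate over $\theta$ and apply Lemma~\ref{lem:caps}(a).
\end{proof}

\subsection{Domination by a sparser sample}\label{sec:domination}

We can now prove the geometric statement behind Theorem~\ref{thm:light}. It does
not involve a utility, so one lottery serves all nonnegative utilities
simultaneously.

\begin{theorem}[Dimension-free domination]\label{thm:domination}
Let $\mu$ be a $\gamma$-balanced prior and let $K\ge2$. Consider a scheme with
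distinct posterior means $x_1,\ldots,x_n$, where $n\le K$, and probabilities
$p_1,\ldots,p_n>0$. For a convex partition, let $w_i$ be the total mass of its
cells with barycenter $x_i$. There is a finitely supported random cut power
diagram with at most $K$ cells such that
\[
  \E[w_i]\ge\frac{\gamma^2}{200}\,p_i\qquad(i=1,\ldots,n).
\]
\end{theorem}

\begin{proof}
Let $W\subseteq[0,1]^n$ be the set of vectors $w$ given by cut power diagrams
with at most $K$ cells. We first show that, for all $u_1,\ldots,u_n\ge0$,
\begin{equation}\label{eq:weighted}
  \sup_{w\in W}\sum_iu_iw_i\ge\frac{\gamma^2}{192}\sum_iu_ip_i .
\end{equation}
Fix these weights and $\eta>0$, and use the notation of
Sections~\ref{sec:caps} and~\ref{sec:random}.

\medskip\noindent\textbf{The partition.}
Put $\delta:=\gamma/40$. Let $T'$ contain each class $a$ independently with
probability $\delta\sigma_a$. From each class $a\in T'$, independently select
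one signal, choosing $i$ with probability $s_i/\sigma_a$. A signal $i\in a$ is
thus selected with probability $\delta s_i$, independently of
$T'\setminus\{a\}$.

If $T'$ is empty or $|T'|>K/2$, use the partition with one cell. Otherwise,
start from the power diagram $(P_a(T'))_{a\in T'}$. For each selected signal
$i\in a$ with $D(P_a(T'),x_i)>0$, cut $P_a(T')$ as in Lemma~\ref{lem:cut}(ii).
The result has at most $2|T'|\le K$ cells, and every selected signal $i\in a$
satisfies
\begin{equation}\label{eq:wD}
  w_i\ge D(P_a(T'),x_i).
\end{equation}

\medskip\noindent\textbf{One loss term for all half-spaces.}
Define
\[
  \Lambda_a:=\int_{\R^d\setminus P_a(T')}(L_a)_+\,\pi_a\diff\mu .
\]
Let $i\in a$ and fix any realization of $T'$. Given an affine $m$ with
$m(x_i)=1$, the affine function $y:=u_im-L_a$ vanishes at $x_i$. On $\{y\ge0\}$
we have $u_im_+\ge(L_a)_+\ge(L_a)_+\pi_a$. By Lemma~\ref{lem:depth},
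\[
  u_i\int_{P_a(T')}m_+\diff\mu
  \ \ge\int_{P_a(T')\cap\{y\ge0\}}(L_a)_+\,\pi_a\diff\mu
  \ \ge\ \frac{4\gamma}9v_i-\Lambda_a .
\]
The right-hand side does not depend on $m$. Taking the infimum over $m$ gives
\begin{equation}\label{eq:Dbound}
  u_i\,D(P_a(T'),x_i)\ge\frac{4\gamma}9v_i-\Lambda_a .
\end{equation}

\medskip\noindent\textbf{The expected value.}
By the union bound, $\Pr[\theta\notin P_a(T')]\le\delta R_a(\theta)$. Hence
\[
  \E[\Lambda_a]\le\delta\int(L_a)_+\,\pi_aR_a\diff\mu .
\]
Condition on the selection of $i\in a$. This does not change the law of
$T'\setminus\{a\}$, and therefore it does not change the law of $\Lambda_a$. The
event $|T'|>K/2$ requires $|T'\setminus\{a\}|\ge\lfloor K/2\rfloor\ge(K-1)/2$.
Since $\E|T'\setminus\{a\}|\le\delta(K-1)$, Markov's inequality bounds its
conditional probability by $2\delta$.

By \eqref{eq:wD} and \eqref{eq:Dbound}, whenever $i\in a$ is selected,
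\[
  u_iw_i\ge\frac{4\gamma}9v_i\,\one_{\{|T'|\le K/2\}}-\Lambda_a ,
\]
and $u_iw_i\ge0$ in all cases. Summing over the signals and applying
Lemma~\ref{lem:rank}, we obtain
\begin{align*}
  \E\Bigl[\sum_iu_iw_i\Bigr]
  &\ge\sum_a\sum_{i\in a}\delta s_i
  \left(\frac{4\gamma}9(1-2\delta)v_i-\delta\int(L_a)_+\,\pi_aR_a\diff\mu\right)\\
  &\ge\delta\left(\frac{4\gamma}9(1-2\delta)-9\delta\right)U
  \ \ge\ \frac{\gamma^2}{40}\left(\frac{13}{30}-\frac9{40}\right)U
  =\frac{\gamma^2}{192}\,U .
\end{align*}
The last inequality uses $1-2\delta\ge39/40$, which holds because
$\gamma\le1/2$. Since $U\ge\sum_iu_ip_i-\eta n$ and $\eta$ is arbitrary,
\eqref{eq:weighted} follows.

\medskip\noindent\textbf{From weights to coordinates.}
Let $W^\downarrow:=\conv W-\R_+^n$. Suppose that $(\gamma^2/192)p$ lies outside
the closure of this convex set. A strictly separating linear functional is
bounded above on $W^\downarrow$, so its coefficients are nonnegative. This
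contradicts \eqref{eq:weighted}. Thus $W^\downarrow$ has points arbitrarily
close to $(\gamma^2/192)p$. Since every $p_i$ is positive, one of them dominates
$(\gamma^2/200)p$, and hence so does some point of $\conv W$. Writing that point
as a finite convex combination of elements of $W$ gives the lottery.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:light}]
Let $\gamma$ be given by Lemma~\ref{lem:balanced}. Take a utility $u$ and a
scheme with at most $K$ signals. Merging signals with equal posterior means does
not change its value, so Theorem~\ref{thm:domination} applies. Since $u\ge0$,
the random partition has expected value at least
\[
  \sum_i\E[w_i]\,u(x_i)\ge\frac{\gamma^2}{200}\sum_ip_iu(x_i),
\]
and one of its realizations does at least as well. The supremum over schemes
gives $c_K(\mu)\ge\gamma^2/200$. Substituting the three values of $\gamma$
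yields the three bounds.
\end{proof}

\section{Putting it all together}\label{sec:main}

\begin{theorem}\label{thm:main}
For $\alpha>0$, let
\[
  c(\alpha):=\inf\bigl\{c_K(\mu):\ d\ge1,\ K\ge2,\ \mu\in\B^d_\alpha\bigr\}.
\]
Then $c(\alpha)>0$ if and only if $\alpha>1$. Moreover, $c(\alpha)\ge1/3200$ for
$\alpha\ge2$. In particular, every log-concave prior $\mu$, in every dimension,
satisfies $c_K(\mu)\ge1/3200$ for all $K\ge2$.
\end{theorem}

\begin{proof}
The lower bounds follow from Theorem~\ref{thm:light} and the inclusion
$\B^d_\alpha\subseteq\B^d_2$ for $\alpha\ge2$. If $\alpha\le1$, then
$\B^d_1\subseteq\B^d_\alpha$, and Theorem~\ref{thm:heavy} gives
$c(\alpha)\le1/(d+1)$ for every $d$.
\end{proof}

\section{Conclusions and future work}\label{sec:conclusion}

Under a log-concave prior, a deterministic rule made of affine scores and one
threshold test recovers a constant fraction of the optimal value, in any
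dimension and with the same number of signals. Within Borell's hierarchy, such a
guarantee holds exactly when $\alpha>1$.

The best constant remains open. For log-concave priors it is at least $1/3200$,
while the one-dimensional examples of \citet{CLTT} and \citet{BCC} bound it by
$2/3$ for $K\ge3$ and by $1/2$ for $K=2$. Our proof rounds the solution of a
convex program, but we have not analyzed its running time, and an efficient
algorithm with sample access to the prior would be valuable. It would also be
interesting to determine the price for decision trees with $K$ leaves and
arbitrary hyperplane tests, which form a smaller class than convex partitions.

\end{document}
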